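\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf A Short Proof of Two Wilf-Equivalences\\[3pt]
for Alternating Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Write $A_m(\sigma)$ for the set of permutations $w_1<w_2>w_3<\cdots$ of
$\{1,2,\ldots,m\}$ with no occurrence of the pattern $\sigma$. Chen, Chen and
Zhou confirmed two conjectures of Lewis, namely
$|A_{2n+1}(1243)|=|A_{2n+1}(2143)|$ and $|A_{2n}(4312)|=|A_{2n}(1234)|$, by
means of generating trees, shifted tableaux and hook-length formulas. We give a
short, self-contained proof of both relations that needs none of these tools.
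A classical greedy rearrangement yields the first relation and turns the second
into a statement about $1234$-avoiding permutations. That statement follows
from one left-to-right pass of Knuth moves.
\end{abstract}

\section{Introduction}

Our aim is to give an elementary proof of the theorem of Chen, Chen and Zhou
\cite{CCZ} on alternating permutations that avoid a pattern of length four.

Let us fix the notation. The permutations of $[m]=\{1,2,\ldots,m\}$ form the
set $S_m$ and are written as words $w=w_1w_2\cdots w_m$. Those with
$w_1<w_2>w_3<\cdots$ are the alternating permutations and form the set $A_m$.
Those with $w_1>w_2<w_3>\cdots$ are the down-up permutations and form the set
$A'_m$. A word with distinct entries avoids a pattern $\sigma$ if none of its
subsequences is order isomorphic to $\sigma$. The $\sigma$-avoiding members of
the three sets above form $S_m(\sigma)$, $A_m(\sigma)$ and $A'_m(\sigma)$. The
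reverse of $w$ is $w_m\cdots w_1$, and its complement is obtained by replacing
each $w_i$ with $m+1-w_i$.

Lewis \cite{Lewis2011,Lewis2012} enumerated the alternating permutations
avoiding $1234$ and those avoiding $2143$, and he conjectured that several other
patterns give the same numbers. After the work of B\'ona \cite{Bona} and of Xu
and Yan \cite{XuYan}, two cases were left up to symmetry:
\begin{align}
|A_{2n+1}(1243)|&=|A_{2n+1}(2143)| \qquad (n\geq 0),\label{odd}\\[3pt]
|A_{2n}(4312)|&=|A_{2n}(1234)| \qquad\quad (n\geq 1).\label{even}
\end{align}
Both were settled in \cite{CCZ}. There, (\ref{odd}) is obtained by building a
generating tree for $A_{2n+1}(1243)$ and matching it with a tree found by Lewis.
For (\ref{even}), this tree is matched with one for shifted standard Young
tableaux, and the correspondence is restricted and decomposed until
$A_{2n}(4312)$ is seen to be equinumerous with the shifted tableaux of shape
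$(n+2,n,n-2)$. The shifted hook-length formula is then compared with Lewis's
enumeration of $A_{2n}(1234)$.

Relation (\ref{odd}) is now a special case of more general results. Gowravaram
and Jagadeesan \cite{GJ}, using Young diagrams with prescribed ascents and
descents, showed that a prefix $12$ of a longer pattern may be changed to $21$
without changing the number of alternating avoiders. Yan \cite{Yan} extended
this to the prefixes $12\cdots k$ and $k\cdots 21$. One can also deduce
(\ref{odd}) from the bijections between $S_m(2143)$ and $S_m(3421)$ of Dong, Liu
and Zhao \cite{DLZ} and of Zhang and Zhao \cite{ZZ}, since these preserve the
number of peaks. For (\ref{even}), we know of no earlier proof other than the
original one.

Our proof uses no trees, tableaux or enumeration formulas, and it quotes no
result. The first step holds some entries of a permutation fixed and refills the
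other positions greedily. This rearrangement is not new. It is due to West
\cite{West}, see also Babson and West \cite{BW}, and it was applied to doubly
alternating permutations by Ouchterlony \cite{Ouch} and to alternating
permutations in \cite{Bona,GJ}. The special role of the last entry was noticed
by B\'ona \cite{Bona}. Our part in this step is only a brief direct
verification, in a form that serves both relations.

The second step is the new argument for (\ref{even}). The permutations produced
by the first step consist of a single entry, a string of increasing pairs, and a
last entry. We move the single entry through the pairs and join it to the last
entry. This can go wrong at either end, and the two sets of exceptions are
copies of the same set. The moves are those of Knuth \cite{Knuth}; using them to
exchange adjacent increasing blocks is the simplest case of a commutation rule
in the plactic monoid of Lascoux and Sch\"utzenberger \cite{LS}. Grouping the
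entries of a $1234$-avoiding alternating permutation into pairs goes back to
\cite{Ouch,Lewis2011}. The device of adding a set of permutations of length
$2n-1$ and then cancelling it is taken from \cite{CCZ}, where the cancellation
is done through shifted tableaux.

Section \ref{sec:odd} contains the rearrangement and the proof of (\ref{odd}).
Section \ref{sec:even} contains the proof of (\ref{even}).

\section{Proof of the relation $|A_{2n+1}(1243)|=|A_{2n+1}(2143)|$}
\label{sec:odd}

This section compares patterns ending in $34$ with patterns ending in $43$. The
comparison will be needed again in the next section, and its first consequence
is (\ref{odd}).

\begin{thm}\label{thm:odd}
The sets $A_{2n+1}(1243)$ and $A_{2n+1}(2143)$ have the same size for every
$n\geq 0$.
\end{thm}

Fix $\tau\in\{12,21\}$, and let $\tau34$ and $\tau43$ be the patterns of length
four obtained by concatenation. A \emph{support} of an entry $w_i$ of a
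permutation $w$ is an occurrence of $\tau$ whose two entries are to the left of
$w_i$ and smaller than $w_i$. An entry is \emph{high} if it has a support, and
\emph{low} otherwise. We shall use the following fact.
\begin{itemize}
\item[$(*)$] A support of $w_i$ that ends as far to the left as possible
consists of low entries.
\end{itemize}
Indeed, a support of either of its entries would be a support of $w_i$ ending
further to the left.

The \emph{skeleton} of $w$ is the word obtained by replacing every high entry
with a blank. For example, if $\tau=21$, then $32514$ and $32415$ both have the
skeleton $3\,2\,\square\,1\,\square$. The former avoids $2134$ and the latter
avoids $2143$.

\begin{lem}\label{lem:greedy}
Let $L$ be the skeleton of a permutation. Among the permutations with skeleton
$L$, exactly one avoids $\tau34$ and exactly one avoids $\tau43$.
\end{lem}

\pf
Number the blanks $1,2,\ldots,r$ from left to right, and let $R$ be the set of
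values missing from $L$. Let $R_s$ consist of those $c\in R$ for which $L$ has an
occurrence of $\tau$ to the left of blank $s$ with both entries smaller than
$c$. Then $R_1\subseteq\cdots\subseteq R_r$.

A permutation obtained by filling the blanks has skeleton $L$ if and only if
blank $s$ receives an element of $R_s$ for each $s$. Necessity follows from
$(*)$. Conversely, under this condition all the inserted entries are high. If an
entry of $L$ were high as well, then by $(*)$ it would have a support inside
$L$. It would then be high in the permutation from which $L$ was formed, which
is false.

At least one such filling exists, so $|R_s|\geq s$ for all $s$. Thus, when the
blanks are filled from left to right, some element of $R_s$ is still available
for blank $s$, whatever the earlier choices were.

Now let $w$ have skeleton $L$, with $w_i$ in blank $s$. By $(*)$, the other
values that were available for this blank are exactly the entries $c$ to the
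right of $w_i$ that have a support to the left of $w_i$. If such a $c$ is larger
than $w_i$, then a support of $w_i$ followed by $w_i,c$ is an occurrence of
$\tau34$. If it is smaller, then the said support of $c$ followed by $w_i,c$ is
an occurrence of $\tau43$. Every occurrence of either pattern arises in this
way, since its first two entries support both of the others. Therefore $w$
avoids $\tau34$ if and only if each blank receives the largest available value,
and $w$ avoids $\tau43$ if and only if each blank receives the smallest.
\qed

\begin{lem}\label{lem:exchange}
If $m$ is odd, then $|A'_m(\tau43)|=|A'_m(\tau34)|$. If $m$ is even, then
\[
|A'_m(\tau43)|=|\{w\in A'_m(\tau34)\,|\,w_m \text{ is low}\}|.
\]
\end{lem}

\pf
Let $W$ be the set of permutations in $A'_m$ whose entries in even positions are
all low. In any permutation, a high entry exceeds each low entry adjacent to it.
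For a larger neighbor cannot belong to a support of the high entry, so it lies
to the right of that support and is itself high.

Suppose that $v$ has the same skeleton as some $w\in W$. Two adjacent entries of
$v$ are either both low, and then equal to the corresponding entries of $w$, or
they are a high entry in an odd position and a low entry in an even position. In
both cases the entry in the odd position is the larger, so $v\in W$. By Lemma
\ref{lem:greedy}, the set $W$ therefore has equally many $\tau43$-avoiding and
$\tau34$-avoiding members.

It remains to identify these members. Suppose that $w\in A'_m$ has a high entry
$w_i$ with $i$ even. Since $w_{i-1}>w_i$, a support of $w_i$ lies to the left of
$w_{i-1}$ and forms $\tau43$ together with $w_{i-1}w_i$. If $i<m$, it also forms
$\tau34$ together with $w_iw_{i+1}$. Hence all of $A'_m(\tau43)$ lies in $W$,
and a member of $A'_m(\tau34)$ lies outside $W$ precisely when $m$ is even and
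$w_m$ is high.
\qed

\noindent{\it Proof of Theorem \ref{thm:odd}.}
Taking the reverse and then the complement maps $A_{2n+1}(1243)$ onto
$A'_{2n+1}(2134)$, and $A_{2n+1}(2143)$ onto $A'_{2n+1}(2143)$. Now apply Lemma
\ref{lem:exchange} with $\tau=21$.
\qed

\section{Proof of the relation $|A_{2n}(4312)|=|A_{2n}(1234)|$}
\label{sec:even}

We turn to permutations of even length and establish (\ref{even}).

\begin{thm}\label{thm:even}
The sets $A_{2n}(4312)$ and $A_{2n}(1234)$ have the same size for every
$n\geq 1$.
\end{thm}

For $n=1$ both sets equal $\{12\}$, so assume that $n\geq 2$. Call a permutation
\emph{good} if it avoids $1234$ and no increasing subsequence of length three
ends at its last entry. Let $B_n$ be the set of good permutations in $A'_{2n}$.
Taking complements and applying Lemma \ref{lem:exchange} with $\tau=12$, we get
\begin{equation}\label{reduction}
|A_{2n}(4312)|=|A'_{2n}(1243)|=|B_n|.
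\end{equation}

From now on, parentheses around two adjacent entries indicate that the first is
smaller than the second. Let $X_n,Y_n\subseteq S_{2n}$ and
$Z_n\subseteq S_{2n-1}$ be the sets of all good permutations of the following
forms:
\begin{align*}
X_n\colon&\quad w_1\,(w_2w_3)(w_4w_5)\cdots(w_{2n-2}w_{2n-1})\,w_{2n},\\[3pt]
Y_n\colon&\quad (w_1w_2)(w_3w_4)\cdots(w_{2n-3}w_{2n-2})\,w_{2n-1}\,w_{2n},\\[3pt]
Z_n\colon&\quad (w_1w_2)(w_3w_4)\cdots(w_{2n-3}w_{2n-2})\,w_{2n-1}.
\end{align*}
Each form has $n-1$ pairs, and no descents are prescribed. The three lemmas
below show that
\begin{equation}\label{chain}
|B_n|+|Z_n|=|X_n|=|Y_n|=|A_{2n}(1234)|+|Z_n|.
\end{equation}

\begin{lem}\label{lem:left}
We have $|X_n|=|B_n|+|Z_n|$.
\end{lem}

\pf
Every $w\in X_n$ satisfies $w_{2i+1}>w_{2i+2}$ for $1\leq i\leq n-1$. Otherwise
$w_{2i}w_{2i+1}w_{2i+2}$ is increasing, and it either ends at the last entry or
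forms $1234$ with $w_{2i+3}$. So the members of $X_n$ with $w_1>w_2$ are exactly
the members of $B_n$.

If $w\in X_n$ has $w_1<w_2$, then $w_1<w_2<w_3$, and the avoidance of $1234$
forces $w_3=2n$. A largest entry in the third position lies in no occurrence of
$1234$ and in no increasing subsequence ending at a later entry. Its removal or
insertion therefore does not affect goodness. Deleting $w_3$ is thus a bijection
from these members of $X_n$ onto $Z_n$.
\qed

\begin{lem}\label{lem:sweep}
We have $|X_n|=|Y_n|$.
\end{lem}

\pf
For $x<y<z$, consider the moves
\begin{equation}\label{moves}
x\,(yz)\mapsto (xy)\,z,\qquad
y\,(xz)\mapsto (yz)\,x,\qquad
z\,(xy)\mapsto (xz)\,y.
\end{equation}
They match the three arrangements of $x,y,z$ that end with an increasing pair
with the three that begin with one. Apply them successively in the positions
$\{1,2,3\}$, $\{3,4,5\}$, \ldots, $\{2n-3,2n-2,2n-1\}$. Each step carries the
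unpaired entry past one pair and is invertible. Goodness aside, we obtain a
bijection from the permutations of the form required in $X_n$ to those of the
form required in $Y_n$, and it fixes the last entry.

A move on three consecutive entries of a word preserves the maximum length of an
increasing subsequence. Indeed, the first move leaves the word unchanged, and
the other two transpose the adjacent entries $x$ and $z$. So an increasing
subsequence of one of the two words is also a subsequence of the other, unless
it contains both $x$ and $z$. In that case it is taken from the word containing
$yxz$ or $xzy$. Replacing $x$ by $y$ in the former case, and $z$ by $y$ in the
latter, gives an equally long increasing subsequence of the other word.

Finally, $w$ is good if and only if the word obtained by appending the number
$w_{2n}+\frac12$ to $w$ has no increasing subsequence of length four. Applying
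the previous paragraph to this longer word, we see that $w$ is good if and only
if its image is good.
\qed

\begin{lem}\label{lem:right}
We have $|Y_n|=|A_{2n}(1234)|+|Z_n|$.
\end{lem}

\pf
Consider a permutation $uab$ of $[2n]$, where $u$ consists of $n-1$ increasing
pairs and $a,b$ are the last two entries.

Suppose that $a>b$. The statements ``$uab$ is good'' and ``$uba$ avoids $1234$''
are equivalent, because each says that $ua$ avoids $1234$ and that $u$ has no
occurrence of $12$ with both entries smaller than $b$. Transposing $a$ and $b$
is therefore a bijection from the members of $Y_n$ with $a>b$ onto the
$1234$-avoiding permutations made of $n$ increasing pairs. These form the set
$A_{2n}(1234)$, since an ascent between two consecutive pairs would create
$1234$.

Suppose that $a<b$. If $uab$ is good, then $a=1$, for otherwise $1,a,b$ is an
increasing subsequence ending at the last entry. A smallest entry in the
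next-to-last position lies in no increasing subsequence of length three, so its
removal or insertion does not affect goodness. Deleting $a$ and lowering all
other entries by one is thus a bijection from the members of $Y_n$ with $a<b$
onto $Z_n$.
\qed

For example, take $45362718\in A_8(4312)$. Its complement $54637281$ has the
skeleton $5\,4\,6\,3\,\square\,2\,\square\,1$ for $\tau=12$, and the
$1234$-avoiding permutation with this skeleton is $54638271\in B_4$. The moves
(\ref{moves}) give
\[
5(46)(38)(27)1\mapsto(56)4(38)(27)1\mapsto(56)(48)3(27)1\mapsto(56)(48)(37)21,
\]
and transposing the last two entries yields $56483712\in A_8(1234)$.

Lemmas \ref{lem:left}, \ref{lem:sweep} and \ref{lem:right} establish
(\ref{chain}). Cancelling $|Z_n|$ gives $|B_n|=|A_{2n}(1234)|$, and Theorem
\ref{thm:even} follows from (\ref{reduction}).

\end{document}
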